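\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{SINGULARITIES OF THE MEROMORPHIC BRAIDING FOR QUANTUM AFFINE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of the main theorem of Soibelman's paper [So2]
(Theorem 1 there and below). The theorem concerns the tensor category
$\mathcal C$ generated by the evaluation modules $V_n(q^m)$, $m$ even,
over quantum affine $sl(2)$. It says that for $V,W\in\mathcal C$ the
universal $R$-matrix defines an isomorphism
$V(x)\otimes W(y)\to W(y)\otimes V(x)$ whenever $x$ and $y$ represent
different points of the elliptic curve $\C^*/q^{2\Z}$.

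The proof in [So2] rests on the meromorphicity theorem of Kazhdan and
Soibelman [KS] and on the theory of $q$-strings of Chari and Pressley
[ChP]. Its decisive point is that the braiding of two evaluation modules
has no unwanted singularities, and this is left to be deduced from those
papers. Simplicity of a tensor product determines the braiding only up to
a scalar, which could have a zero or a pole. The established way to
control the scalar goes back to [FR] (see also [AK], Appendix A, and
[EM2], Sections 4, 5). One writes $R=f\overline R$ with $\overline R$
rational, computes $\overline R$, derives a difference equation for $f$,
solves it by an infinite product, and inspects the factors.

We avoid this whole computation. Let $P$ be the two-dimensional module,
and let $m(z)$ be the order of vanishing of $R=R_{P,P}$ at
$z\notin q^{2\Z}$. The leading Laurent coefficient of $R$ at $z$ gives a
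non-zero morphism out of a simple module. So it is invertible, and
$R^{-1}$ has order $-m(z)$. By duality $R(z)^{-1}$ is a linear
rearrangement of $R(q^2z)$. Hence
$$m(q^2z)=-m(z).$$
A zero or a pole would therefore repeat itself all the way to the origin,
near which there are none. The rest of $\mathcal C$ is built from $P$.

Apart from elementary algebra, the proof uses only the existence of the
universal $R$-matrix as a formal power series. It uses no result of [KS],
[ChP] or [So2].

Section 2 recalls the braiding and, for completeness, proves that it is
meromorphic. Section 3 checks three facts about $P$. Section 4 contains
the theorem and its proof. At its end we show that the method also covers
extensions of modules and, with a result of [FM], higher ranks.

\emph{Acknowledgements of sources.} The reduction to generators follows
[So2], and the further reduction to $P$ is the standard fusion procedure
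(see [ChP], [EM2]). The three lemmas are known. Lemma 1 is crossing
symmetry [FR]. Lemma 2 is the theorem of [KS], and the idea of deducing it
from crossing symmetry is due to Etingof and Moura ([EM1], Appendix).
Lemma 3 is a very special case of results of [ChP]. Orders of vanishing
and their alternating sums over iterated duals appear in [KKOP], where
they are treated through normalized $R$-matrices and infinite products.
What we add is the direct use of the order of the universal $R$-matrix in
place of its computation.

\section{Meromorphic braiding}

\subsection{}

Fix $q$ with $0<|q|<1$ and put $[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $U$ be
the quantum affine algebra of $sl(2)$, with the usual Chevalley generators
$E_i,F_i,K_i^{\pm1}$, $i=0,1$. The $K_i$ are group-like, and
$$\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i.$$
Thus $S(E_i)=-E_iK_i^{-1}$ and $S(F_i)=-K_iF_i$. The generators with $i=1$
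generate $\overline U=U_q(sl(2))$. Let $\mathcal A$ be the category of
finite-dimensional $U$-modules of type 1. This means that $K_0K_1=1$ and
that $K_1$ is diagonalizable with eigenvalues in $q^{\Z}$.

For $z\in\C^*$ let $\phi_z$ be the Hopf automorphism which multiplies
$E_0$ by $z$ and $F_0$ by $z^{-1}$, and fixes the other generators. The
pull-back of $V$ by $\phi_z$ is denoted $V(z)$. The dual $V^*$ is defined
by means of $S$, and the other dual by means of $S^{-1}$. On generators
one sees that $S^2(u)=K_1\phi_{q^4}(u)K_1^{-1}$. Hence
\begin{equation}\label{dd}
V(z)^*=V^*(z),\qquad V^{**}\simeq V(q^4).
\end{equation}

\subsection{}

Here is the one result that we take from the literature ([Dr]; see also
[L], Chapters 4 and 32, and [AK], Appendix A). For $V,W\in\mathcal A$ the
universal $R$-matrix, evaluated on $V(z)\otimes W$, is a formal series
$R_{V,W}(z)\in\End(V\otimes W)[[z]]$ with the following properties.

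\begin{itemize}
\item[(R1)] $R_{V,W}(0)$ is invertible, and
$R_{V(a),W(b)}(z)=R_{V,W}(az/b)$.
\item[(R2)] $R_{V,W}$ is natural in $V$ and $W$. It is the identity if one
of them is the trivial module.
\item[(R3)] $R_{V\otimes V',W}=R^{13}_{V,W}R^{23}_{V',W}$ and
$R_{V,W\otimes W'}=R^{13}_{V,W'}R^{12}_{V,W}$.
\item[(R4)] If $\sigma$ is the flip, then $\sigma R_{V,W}(z)$ intertwines
the actions of $U$ on $V(z)\otimes W$ and $W\otimes V(z)$. (The matrices
of these actions are Laurent polynomials in $z$.)
\end{itemize}

\begin{lmm}
We have $R_{V^*,W}=(R_{V,W}^{-1})^t$, where $t$ is transposition in the
first factor. In particular, if $V^*\simeq V(q^2)$, then
\begin{equation}\label{cross}
R_{V,W}(z)^{-1}=\Lambda\bigl(R_{V,W}(q^2z)\bigr)
\end{equation}
for a linear bijection $\Lambda$ of $\End(V\otimes W)$ independent of $z$.
\end{lmm}

\emph{Proof.} The canonical vector $\iota\in V\otimes V^*$ is invariant.
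By (R2) and (R3), $R^{13}_{V,W}R^{23}_{V^*,W}$ is the identity on
$\iota\otimes W$. So $R^{23}_{V^*,W}$ and $(R^{13}_{V,W})^{-1}$ agree on
$\iota\otimes W$. Since $(A\otimes1)\iota=(1\otimes A^t)\iota$ for
$A\in\End V$, this is the first assertion. The second follows from (R1)
and (R2). Q.E.D.

\subsection{}

The next lemma is presupposed by the statement of Soibelman's theorem. A
reader who grants it may skip the proof.

\begin{lmm}
The series $R_{V,W}(z)$ converges near $0$ and extends to a meromorphic
function on $\C$.
\end{lmm}

\emph{Proof.} By (\ref{dd}) the module $X=V\oplus V^*(q^{-2})$ satisfies
$X^*\simeq X(q^2)$, and $R_{V,W}$ is a block of $R_{X,W}$. So we may
assume (\ref{cross}). Write $R_{V,W}=R=\sum R_nz^n$. From
$R(z)\Lambda(R(q^2z))=1$ we get $\Lambda(R_0)=R_0^{-1}$ and, for $n\ge1$,
$$R_nR_0^{-1}+q^{2n}R_0\Lambda(R_n)
=-\sum_{j=1}^{n-1}q^{2j}R_{n-j}\Lambda(R_j).$$
Since $q^{2n}\to0$, there are $N$ and $C$ such that
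$$\|R_n\|\le C\sum_{j=1}^{n-1}|q|^{2j}\,\|R_{n-j}\|\,\|R_j\|
\qquad(n>N).$$
Choose $\delta>0$ with $C\delta\sum_{j\ge1}|q|^{2j}\le1$, and then $M$
with $\|R_n\|\le\delta M^n$ for $1\le n\le N$. By induction this bound
holds for all $n\ge1$, so $R$ converges near $0$. Finally, the formula
$R(z)=\Lambda(R(q^2z))^{-1}$ extends $R$ meromorphically from any disc
$|z|<r$ to the disc $|z|<r|q|^{-2}$. Q.E.D.

\vspace{2mm}

All the identities above persist under this continuation. The
\emph{meromorphic braiding} of [KS], [So1] is
$$\sigma R_{V,W}(x/y):\ V(x)\otimes W(y)\to W(y)\otimes V(x).$$
By (R4), twisted by $\phi_y$, it is a morphism of modules wherever it has
no pole. We call a matrix function \emph{regular} at a point if it is
holomorphic and invertible there.

\section{Evaluation modules}

The evaluation module $V_n$ has a basis $u_0,\dots,u_n$ with
$$K_1u_k=q^{n-2k}u_k,\qquad E_1u_k=[k]u_{k-1},\qquad
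F_1u_k=[n-k]u_{k+1},$$
and $K_0,E_0,F_0$ act as $K_1^{-1}$, $q^{n-1}F_1$, $q^{1-n}E_1$. We put
$P=V_1$ and denote its basis $u_0,u_1$ by $\xi,\eta$.

\begin{lmm}
a) $P^*\simeq P(q^2)$.

b) $P(a)\otimes P(b)$ is simple if $a/b\ne q^{\pm2}$.

c) $V_n$ is a quotient of
$P\otimes P(q^2)\otimes\dots\otimes P(q^{2n-2})$.
\end{lmm}

\emph{Proof.} All three parts come from the vector
$w=\eta\otimes\xi-q\,\xi\otimes\eta$ of $P(a)\otimes P(b)$. It is fixed by
the $K_i$ and killed by $E_1,F_1$, while
\begin{equation}\label{w}
E_0w=(b-q^2a)\,\eta\otimes\eta,\qquad
F_0w=(a^{-1}-q^2b^{-1})\,\xi\otimes\xi.
\end{equation}

a) For $b=q^2a$ the tensor $w$ is invariant. It is non-degenerate, so
$f\mapsto(f\otimes1)w$ is an isomorphism $P^*\to P(q^2)$.

b) Over $\overline U$ the module is the direct sum of $\C w$ and the simple
module $T$ spanned by $\xi\otimes\xi$, $q\,\eta\otimes\xi+\xi\otimes\eta$
and $\eta\otimes\eta$. So $\C w$ and $T$ are the only possible proper
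non-zero submodules. By (\ref{w}), $\C w$ is a submodule only if $b=q^2a$.
Since $E_0(\xi\otimes\xi)=aq^{-1}\eta\otimes\xi+b\,\xi\otimes\eta$, the
space $T$ is a submodule only if $a=q^2b$.

c) The tensors having $w$ in two adjacent places span a submodule, by
(\ref{w}). The quotient is the degree $n$ part of the quantum plane
$\C\langle\xi,\eta\rangle/(\eta\xi-q\xi\eta)$. It has the basis
$u_k=\xi^l\eta^k$, $l=n-k$. Apply the coproduct and reorder the letters.
In each sum below, the $j$th term comes from changing the $j$th $\eta$ or
the $j$th $\xi$:
\begin{align*}
E_1u_k&=\sum_{j=1}^kq^{2j-k-1}u_{k-1},&
F_1u_k&=\sum_{j=1}^lq^{l-2j+1}u_{k+1},\\
F_0u_k&=\sum_{j=1}^kq^{2-l-2j}u_{k-1},&
E_0u_k&=\sum_{j=1}^lq^{k+2j-2}u_{k+1}.
\end{align*}
The coefficients are $[k]$, $[l]$ in the first row and $q^{1-n}[k]$,
$q^{n-1}[l]$ in the second. So the quotient is $V_n$. Q.E.D.

\begin{rmk}\rm
Our conventions are those used in [So2], 4.4. The $q$-string
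$\{a,aq^2,\dots,aq^{2n-2}\}$ of $V_n(a)$ lies in $aq^{2\Z}$, and twisting
by $x$ multiplies the evaluation parameter by $x$. The formula for $\phi_z$
printed in [So2], 4.2 rescales both nodes, which amounts to our twist by
$z^2$. With that formula one must read $(x/y)^2$ for $x/y$ in the theorem.
Indeed, (\ref{w}) shows that $P\otimes P(q^2)$ has an invariant vector
while $P(q^2)\otimes P$ has none.
\end{rmk}

\section{The category on the elliptic curve}

\subsection{}

Let $\mathcal C$ be the smallest full subcategory of $\mathcal A$ which
contains all $V_n(q^m)$, $n\ge0$, $m\in2\Z$, and is closed under
isomorphisms, finite direct sums, tensor products, both duals, submodules
and quotients. It has Properties 1 and 2 of [So2], 4.3 by definition. The
theorem is Property 3.

\begin{thm}
Let $V,W\in\mathcal C$. Then $R_{V,W}$ is regular on
$\C^*\setminus q^{2\Z}$. Thus the meromorphic braiding is an isomorphism
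$V(x)\otimes W(y)\to W(y)\otimes V(x)$ whenever $x/y\notin q^{2\Z}$.
\end{thm}

\emph{Proof.} For a non-zero meromorphic matrix function $A$, let
$\ord_zA$ be the least order of its entries at $z$, poles counting
negatively. It is unchanged if a constant linear bijection is applied to
$A$.

Step 1. Let $R=R_{P,P}$, let $z\in\C^*\setminus q^{2\Z}$, and put
$m=\ord_zR$. For $s$ near $z$ we have
$$R(s)=(s-z)^m\bigl(L+O(s-z)\bigr),\qquad L\ne0.$$
Divide (R4) by $(s-z)^m$ and let $s\to z$. We see that $\sigma L$ is a
non-zero morphism $P(z)\otimes P\to P\otimes P(z)$. Its source is simple
by Lemma 3b), so $L$ is invertible. Hence $\ord_zR^{-1}=-m$. By Lemma 3a)
and (\ref{cross}) this says that
$$\ord_{q^2z}R=-\ord_zR.$$
The same applies at $q^2z,q^4z,\dots$, so $m=(-1)^k\ord_{q^{2k}z}R$ for all
$k\ge0$. But $q^{2k}z\to0$, and $R$ is regular near $0$ by Lemma 2 and
(R1). Therefore $m=0$, and $R(z)=L$ is invertible.

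Step 2. Call a pair $(V,W)$ good if $R_{V,W}$ is regular on
$\C^*\setminus q^{2\Z}$. By Step 1 and (R1), all pairs
$(P(q^{2k}),P(q^{2l}))$ are good. In each argument, goodness is preserved
by tensor products (R3) and by direct sums (R2). It also passes to
submodules and quotients. Indeed, if $V'\subset V$, then by (R2) the matrix
$R_{V,W}$ is block triangular in a constant basis, with diagonal blocks
$R_{V',W}$ and $R_{V/V',W}$. These blocks are regular wherever the whole
matrix is. The second argument is treated in the same way.

Step 3. Let $\mathcal C'$ consist of the modules isomorphic to subquotients
of finite direct sums of tensor products of the $P(q^{2k})$, $k\in\Z$, the
empty product included. By Step 2 any two objects of $\mathcal C'$ form a
good pair. This class is closed under sums, tensor products and
subquotients. It is closed under both duals, because they are exact,
reverse tensor products, and send $P(a)$ to $P(aq^{\pm2})$ by Lemma 3a). It
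contains the $V_n(q^m)$, $m\in2\Z$, by Lemma 3c). Hence
$\mathcal C\subset\mathcal C'$. Q.E.D.

\subsection{}

The theorem places $\mathcal C$ on the curve $\mathcal E=\C^*/q^{2\Z}$ as
follows. Given $e\in\mathcal E$, choose a lift $x\in\C^*$, and let
$\mathcal C_e$ be the rigid monoidal category of the modules $V(x)$,
$V\in\mathcal C$. It does not depend on the lift, since $\mathcal C$ is
stable under the twists by $q^{\pm2}$.

\begin{cor}
For $e\ne e'$, $M\in\mathcal C_e$ and $N\in\mathcal C_{e'}$, the maps
$\sigma R_{M,N}(1):M\otimes N\to N\otimes M$ are natural isomorphisms
satisfying the hexagon identities. For $M=V(x)$ and $N=W(y)$ they depend
holomorphically on $(x,y)$.
\end{cor}

\emph{Proof.} We have $R_{M,N}(1)=R_{V,W}(x/y)$ by (R1). Apply Theorem 1
and (R2)--(R4). Q.E.D.

\subsection{}

This subsection is not needed for Theorem 1. The last lines of [So2]
suggest extending the construction to other quantum affine algebras, and
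we show that the argument above does so.

Let now $U$ be the untwisted quantum affine algebra of any simple Lie
algebra, with dual Coxeter number $h^\vee$ and lacing number $r^\vee$. We
normalize $q$ as in [FM] and put $p=q^{r^\vee h^\vee}$. Properties
(R1)--(R4) still hold, and $V^{**}\simeq V(p^2)$ (see [FM], 1.2, where the
opposite coproduct is used). So Lemmas 1 and 2 and their proofs remain
valid with $p$ in place of $q^2$.

Let $\Gamma\subset\C^*$ be a subgroup containing $p$. Let $\mathcal G$ be a
class of objects of $\mathcal A$, closed up to isomorphism under
$V\mapsto V^*$, such that $V(z)\otimes W$ is simple for all
$V,W\in\mathcal G$ and $z\in\C^*\setminus\Gamma$. Let $\mathcal D$ be the
category of modules each of whose composition factors occurs in a tensor
product of members of $\mathcal G$. It is closed under tensor products,
subquotients, extensions and $V\mapsto V^*$.

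\begin{thm}
For all $V,W\in\mathcal D$ the function $R_{V,W}$ is regular on
$\C^*\setminus\Gamma$.
\end{thm}

\emph{Proof.} Let $z\in\C^*\setminus\Gamma$, and first let
$V,W\in\mathcal G$. As in Step 1, the leading coefficient of $R_{V,W}$ at
$z$ is invertible, so $\ord_zR_{V^*,W}=-\ord_zR_{V,W}$ by Lemma 1. Using
this twice we get $\ord_{p^2z}R_{V,W}=\ord_zR_{V,W}$. Since
$p^{2k}z\to0$, this order is zero and $R_{V,W}$ is regular at $z$. Step 2
now gives the theorem for simple $V,W\in\mathcal D$.

For arbitrary $V,W\in\mathcal D$, composition series make $R_{V,W}$ block
triangular with diagonal blocks regular at $z$. So $\det R_{V,W}$ has
neither a zero nor a pole at $z$. By Cramer's rule $R_{V,W}$ is holomorphic
at $z$ if and only if its inverse is, that is, if and only if $R_{V^*,W}$
is. Using this twice, we see that $R_{V,W}$ is holomorphic at $z$ if and
only if it is holomorphic at $p^2z$. It is holomorphic at $p^{2k}z$ for
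large $k$, hence at $z$, and its determinant there is non-zero. Q.E.D.

\vspace{2mm}

For $sl(2)$, Lemma 3 allows us to take $\Gamma=q^{2\Z}$ and
$\mathcal G=\{P(q^{2k})\}$. So Theorem 1 stays true if $\mathcal C$ is also
closed under extensions.

In general we use the theorem stated in the Introduction of [FM]: a product
$V_{\omega_i}(a)\otimes V_{\omega_j}(b)$ of fundamental modules is simple
unless $a/b\in q^{\Z}$. Take $\Gamma=q^{\Z}$, and let $\mathcal G$ consist
of all $V_{\omega_i}(q^l)$, $l\in\Z$. The dual of a fundamental module $V$
is fundamental and $V\otimes V^*$ is not simple, so the same theorem shows
that $\mathcal G$ is closed under duality. Thus Theorem 2 applies, and
Corollary 1 holds for $\mathcal D$ on the elliptic curve $\C^*/q^{\Z}$ for
every untwisted quantum affine algebra.

\vspace{10mm}

{\bf References}

\vspace{3mm}

[AK] T. Akasaka, M. Kashiwara, Finite-dimensional representations of
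quantum affine algebras, Publ. RIMS, 33(1997), 839--867.

\vspace{2mm}

[ChP] V. Chari, A. Pressley, Quantum affine algebras, Comm. Math. Phys.,
142(1991), 261--283.

\vspace{2mm}

[Dr] V. Drinfeld, Quantum groups, Proc. ICM (Berkeley, 1986), 798--820.

\vspace{2mm}

[EM1] P. Etingof, A. Moura, On the quantum Kazhdan--Lusztig functor,
arXiv:math/0203003.

\vspace{2mm}

[EM2] P. Etingof, A. Moura, Elliptic central characters and blocks of
finite dimensional representations of quantum affine algebras,
arXiv:math/0204302.

\vspace{2mm}

[FM] E. Frenkel, E. Mukhin, Combinatorics of $q$-characters of
finite-dimensional representations of quantum affine algebras, Comm. Math.
Phys., 216(2001), 23--57.

\vspace{2mm}

[FR] I. Frenkel, N. Reshetikhin, Quantum affine algebras and holonomic
difference equations, Comm. Math. Phys., 146(1992), 1--60.

\vspace{2mm}

[KKOP] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, Monoidal categorification
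and quantum affine algebras, arXiv:1910.08307.

\vspace{2mm}

[KS] D. Kazhdan, Y. Soibelman, Representations of quantum affine algebras,
Selecta Math. (N.S.), 1(1995), 537--595.

\vspace{2mm}

[L] G. Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.

\vspace{2mm}

[So1] Y. Soibelman, Meromorphic tensor categories, arXiv:q-alg/9709030.

\vspace{2mm}

[So2] Y. Soibelman, Meromorphic braided category arising in quantum affine
algebras, arXiv:math/9901003.

\end{document}
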